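\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title[A distance formula for the Torelli group]{The Homology Curve Complex and a Distance Formula for the Torelli Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Torelli group of a closed surface of genus $g\geq 3$ is exponentially distorted in the mapping class group. It is shown that the homology curve complexes account for all of this distortion. Up to polynomial error, the word length of an element of the Torelli group is the sum of its length in the mapping class group and the distances by which it moves $2g$ fixed curves in their homology curve complexes. For a pseudo-Anosov element, the least word length of a conjugate is determined, up to polynomial error, by the triangulation complexity and the Thurston norm of the mapping torus. Examples show that the error cannot be made linear.
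\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g\geq 3$, with mapping class group $\Mod$. The \textit{Torelli group} $\I$ is the kernel of the action of $\Mod$ on $H=H_1(S,\Z)$. It is finitely generated \cite{Johnson83}. Word lengths with respect to fixed finite generating sets are written $|\cdot|_{\Mod}$ and $|\cdot|_{\I}$.

The vertices of Irmer's \textit{homology curve complex} $\mathcal{HC}(S,\alpha)$ are the oriented multicurves in a nonzero class $\alpha\in H$, and its edges join disjoint multicurves \cite{Irmer}. An edge is \textit{simple} if the difference of its endpoints bounds a subsurface. A path of simple edges traces out a surface in $S\times I$. By \cite[Theorem 4]{Irmer}, the least length of such a path is the \textit{homological distance} $\delta$, whose definition is recalled in section \ref{heights}. This is the only distance on $\mathcal{HC}(S,\alpha)$ used below.

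Masur and Minsky \cite{MM2} computed word length in $\Mod$, up to linear error, from distances in curve complexes. Their formula does not compute word length in $\I$, because Broaddus, Farb and Putman \cite{BFP} showed that $\I$ is at least exponentially distorted. The matching upper bound follows from the work of Cohen \cite{Cohen} for $g\geq 5$, and of Leuzinger and Young \cite{LY} for $g\geq 3$. These results describe the worst case. They do not say, for a given $\phi$, whether $|\phi|_{\I}$ is comparable to $|\phi|_{\Mod}$ or exponentially larger. Complexes of homologous curves have been very effective in the homological study of $\I$, for example in \cite{BBM} and \cite{Gaifullin}, but much less is known about its metric; see \cite{HagenSisto} for some recent quasi-isometry invariants.

Fix oriented simple closed curves $c_1,\ldots,c_{2g}$ whose classes form a basis of $H$. For $\phi\in\I$ put
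\[
D(\phi)=\max_i\,\delta(c_i,\phi c_i).
\]
In section \ref{paths} it will be shown that

\begin{thm}\label{main}
There is a constant $C$ such that every $\phi\in\I$ satisfies
\[
\frac1C\max\bigl\{|\phi|_{\Mod},\,D(\phi)\bigr\}\;\leq\;|\phi|_{\I}\;\leq\;C\,|\phi|_{\Mod}\,\bigl(1+D(\phi)\bigr)^{C}.
\]
\end{thm}

Thus $|\phi|_{\I}$ and $|\phi|_{\Mod}+D(\phi)$ are each bounded by a polynomial in the other. On any subset of $\I$ on which $D$ is bounded, the two word lengths are comparable.

A single complex plays the same role for its own symmetry group. Let $c$ be an oriented nonseparating curve in the class $\alpha$. Let $\Mod(\alpha)$ be the stabiliser of $\alpha$, and let $|\cdot|_\alpha$ be a word length on it.

\begin{thm}\label{stab}
There is a constant $C$ such that every $\phi\in\Mod(\alpha)$ satisfies
\[
\frac1C\max\bigl\{|\phi|_{\Mod},\,\delta(c,\phi c)\bigr\}\;\leq\;|\phi|_{\alpha}\;\leq\;C\,|\phi|_{\Mod}\,\bigl(1+\delta(c,\phi c)\bigr)^{C}.
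\]
\end{thm}

\textbf{Minimal genus surfaces.} The relation between paths in $\mathcal{HC}(S,\alpha)$ and surfaces in $S\times I$ suggests a three-dimensional version of theorem \ref{main}. Let $M$ be the mapping torus of $\phi\in\I$. Let $\Delta(M)$ be the least number of tetrahedra in a triangulation of $M$. Let $N(M)$ be the least number $N$ such that the integral classes of Thurston norm at most $N$ span $H_2(M,\Q)$. The following is proven in section \ref{tori}.

\begin{thm}\label{torus}
There is a constant $C$ such that every pseudo-Anosov $\phi\in\I$, with mapping torus $M$, satisfies
\[
\frac1C\max\bigl\{\Delta(M),\,N(M)\bigr\}\;\leq\;\min_{f\in\Mod}|f^{-1}\phi f|_{\I}\;\leq\;C\,\Delta(M)\,N(M)^{C}.
\]
\end{thm}

Up to polynomial error, the Torelli length of the monodromy is therefore a topological invariant of $M$. Lackenby and Purcell \cite{LP} proved that $\Delta(M)$ is comparable to the least length in $\Mod$ of a conjugate of $\phi$, and their theorem is used in the proof. Theorem \ref{torus} says that the Torelli length can be much larger than this only when surfaces of large genus are needed to span $H_2(M,\Q)$.\\

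\textbf{Homology along hierarchy paths.} The main difficulty is that an efficient path in $\Mod$ between two elements of $\I$ may pass through mapping classes whose action on $H$ is exponentially large in the length of the path. The next theorem shows that, along the hierarchy paths of Masur and Minsky, this can only happen if the endpoints are far apart in a homology curve complex. Here $\|\cdot\|$ is a fixed norm on $H\otimes\R$.

\begin{thm}\label{convex}
Let $c$ be an oriented nonseparating curve in the class $\alpha$. There is a constant $C$ such that, for every $\phi\in\Mod(\alpha)$, every vertex $f$ of a hierarchy path from $1$ to $\phi$ satisfies
\[
\|f^{-1}\alpha\|\leq C\bigl(1+\delta(c,\phi c)\bigr).
\]
\end{thm}

The proof rests on a compactness argument for crossing geodesics in $\HH$, given in section \ref{crossing}. It has a familiar counterpart for splitting sequences of train tracks (cf.\ \cite{MMS}), where each branch is traversed by the target curve. The graph used is analogous to the crossing graph of a cube complex \cite{Hagen}.\\

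\textbf{Sharpness.} The estimates above are polynomial and not linear. Section \ref{examples} shows that this is unavoidable: the exponent in theorem \ref{main} is at least three, and the product in the upper bound cannot be replaced by a sum. The best exponent is not determined here.

\section{Heights and Hierarchy Paths}\label{heights}

The letter $C$ denotes a constant, which may change from line to line. It depends only on $g$ and on fixed choices such as generating sets and the curves $c$, $c_i$. Curves are simple, closed and essential.

Fix a hyperbolic metric on $S$, so that $\pi=\pi_1(S)$ acts on $\HH$. A \textit{line} is a complete geodesic in $\HH$. Two lines \textit{cross} if their endpoints are linked. A class $\alpha\in H$ is regarded as a homomorphism $\pi\to\Z$ by means of the algebraic intersection number. Fix a finite generating set $\Sigma$ of $\pi$ and put $\|\alpha\|=\max_{s\in\Sigma}|\alpha(s)|$. For $f\in\Mod$, let $\|f\|$ be the operator norm of its action on $H\otimes\R$. This action is symplectic, so $\|f^{-1}\|\leq C\|f\|$.

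\subsection{Homological distance}
An oriented nonseparating curve $c$ in the class $\alpha$ has a \textit{height function} $h_c$, defined up to an additive constant. It is a locally constant, integer valued function on the complement of the preimage of $c$ in $\HH$. It changes by one across each lift of $c$, according to the orientation, and it satisfies $h_c(\gamma x)=h_c(x)+\alpha(\gamma)$.

If $c'$ is homologous to $c$, then $h_c-h_{c'}$ descends to $S\smallsetminus(c\cup c')$. Up to a constant, this is the \textit{overlap function} of \cite{Irmer}. The homological distance $\delta(c,c')$ is the least possible difference between its maximum and its minimum, taken over transverse or equal representatives of the two isotopy classes.

\begin{lem}\label{geodesic}
Geodesic representatives realise $\delta$. In particular, $\delta$ satisfies the triangle inequality.
\end{lem}

\begin{proof}
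This is clear if the geodesics are equal or disjoint. Otherwise, each component of their complement has a corner, which lifts to a crossing point of two lines. The corresponding lifts of any other transverse representatives also meet. If the height functions are carried along by the isotopies, the overlap function takes the same four values around both points. So every value taken for the geodesics is taken for the other representatives. The triangle inequality follows by making all three curves geodesic.
\end{proof}

Since $\Mod(\alpha)$ preserves $\delta$, the function $\phi\mapsto\delta(c,\phi c)$ is subadditive on $\Mod(\alpha)$. The lower bounds in theorems \ref{main} and \ref{stab} follow.

\subsection{Subsurface projections}
A \textit{domain} $Y$ is a connected essential subsurface other than a pair of pants. Annuli and $S$ itself are allowed. A curve \textit{cuts} $Y$ if its projection to the curve complex $\mathcal C(Y)$ is nonempty, and $d_Y$ is the distance between projections, as in \cite{MM2}. The complexes $\mathcal C(Y)$ are uniformly hyperbolic \cite{MM1}. Say that $z$ is \textit{$K$-between $x$ and $y$ in $Y$} if
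\[
d_Y(x,z)+d_Y(z,y)\leq d_Y(x,y)+K.
\]
Up to a change of constant, this means that $z$ projects close to a geodesic joining the projections of $x$ and $y$.

Fix a finite set $\mu$ of \emph{separating} curves that fills $S$. For example, take a separating curve and its image under a high power of a pseudo-Anosov map. Every translate $f\mu$ has nonempty projection of uniformly bounded diameter to every domain.

The following is due to Masur and Minsky \cite[sections 5 and 6]{MM2}; see also \cite[Theorem 4.4]{BHS}. There is a constant $K$ such that any $f,f'\in\Mod$ are joined by a path $f=f_0,f_1,\ldots,f_n=f'$ in the Cayley graph with these properties:
\begin{enumerate}
\item[(H1)] $n\leq K|f^{-1}f'|_{\Mod}$;
\item[(H2)] each $f_t\mu$ is $K$-between $f\mu$ and $f'\mu$ in every domain;
\item[(H3)] if $Y$ is an annulus with core $e$ and $d_Y(f\mu,f'\mu)>K$, then some $f_t\mu$ intersects $e$ at most $K$ times.
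\end{enumerate}
Such a path is called a \textit{hierarchy path}. Property (H3) is only used in example \ref{twist}.

\section{Crossing Lines}\label{crossing}

Let $\A$ be a finite set of curves. Say that $\A$ \textit{$K$-surrounds} $f\in\Mod$ if, for every domain $Y$, there are curves $a,a'\in\A$ cutting $Y$ such that $f\mu$ is $K$-between $a$ and $a'$ in $Y$. The two curves may be equal.

The \textit{crossing graph} $X(\A)$ has a vertex for each line covering a curve in $\A$, and an edge for each pair of crossing lines. The group $\pi$ acts on it.

\begin{lem}\label{key}
For every $K$ there is a $B$ with the following property. If $\A$ $K$-surrounds the identity, then $X(\A)$ has a vertex $\ell$ that is within distance $B$ of $s\ell$ for all $s\in\Sigma$.
\end{lem}

\begin{proof}
Suppose not, and let $\A_n$ be a counterexample for $B=n$. Limits and bounds will be taken along a nonprincipal ultrafilter.

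Call a sequence of vertices $\ell_n\in X(\A_n)$ a \textit{thread} if it converges to a line, and call that line a \textit{limit line}. Threads exist, because $\pi$ acts cocompactly on $\HH$. Two threads are \textit{equivalent} if their distances in $X(\A_n)$ are bounded. It will be shown that all threads are equivalent. Applied to $(\ell_n)$ and $(s\ell_n)$, this contradicts the choice of $\A_n$.

For an equivalence class $\K$, let $E(\K)\subset\partial\HH$ be the closure of the set of endpoints of its limit lines. Observe that
\begin{equation}\label{link}
\text{if two points of $E(\K)$ link two points of $E(\K')$, then $\K=\K'$.}
\end{equation}
Indeed, linking is an open condition, so the four points may be taken to be endpoints of limit lines. The two threads in $\K$ are joined by a path of bounded length in $X(\A_n)$, and so are the two threads in $\K'$. The union of the lines on each path is connected. The two unions join linked pairs of ideal points, so they meet. Lines that meet are equal or cross, which proves (\ref{link}).

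Call a line or a geodesic lamination \textit{free} if no limit line crosses it.\\

\textbf{Step 1: A free minimal lamination is a closed curve.} Suppose $\lambda$ is free, minimal and not closed. Let $Y$ be the domain that it fills, with geodesic boundary. Let $a_n,a_n'\in\A_n$ be the curves provided by the hypothesis for $Y$.

Every essential arc or curve in $Y$ meets $\lambda$. Choose a point of $a_n\cap\lambda$, and let $\sigma_n$ be the component of $a_n\cap Y$ containing it. Lifting these points to a compact set gives a thread whose limit meets the preimage of $\lambda$. Since $\lambda$ is free, this limit covers a leaf of $\lambda$. As $\lambda$ lies in the interior of $Y$, the $\sigma_n$ follow longer and longer segments of this leaf.

If $\sigma_n$ is a closed curve, put $b_n=\sigma_n$. Otherwise let $b_n$ be a nonperipheral closed geodesic in $Y$ disjoint from $\sigma_n$. In both cases $b_n$ is uniformly close in $\mathcal C(Y)$ to the projection of $a_n$. The Hausdorff limit of the $b_n$ meets $\lambda$, because each $b_n$ does. It does not cross $\lambda$: every leaf of $\lambda$ is dense, so otherwise $b_n$ would cross $\sigma_n$. Hence the limit contains $\lambda$. Curves $b_n'$ with the same property are obtained from $a_n'$.

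By the theorem of Klarreich \cite{Klarreich}, in the form of \cite[Theorem 1.1]{Ham}, a sequence of curves in $Y$ with a Hausdorff limit containing $\lambda$ converges to the point $\lambda$ of the Gromov boundary of $\mathcal C(Y)$. (When $\mathcal C(Y)$ is the Farey graph, this is classical.) Along a subsequence, $b_n$ and $b_n'$ therefore converge to the same boundary point. Their Gromov product based at $\mu$ tends to infinity, although $\mu$ is $K$-between $a_n$ and $a_n'$ in $Y$. This is a contradiction.\\

\textbf{Step 2: Threads near a free closed curve.} Let $e$ be a free closed geodesic. Work in the upper half plane, with a lift $\tilde e$ from $0$ to $\infty$ whose stabiliser is generated by $z\mapsto\rho z$, where $\rho>1$.

A curve crossing $e$ has a lift with endpoints $-x<0<y$. Put $t=\log(y/x)/\log\rho$. Up to bounded error, the distance between two such curves in the annulus with core $e$ is the difference of their values of $t$.

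Let $a_n,a_n'$ be the curves provided by the hypothesis for this annulus, with values $t_n,t_n'$. If either sequence were bounded, suitable translates of the lifts would converge to a line crossing $\tilde e$. So both are unbounded. Since $\mu$ is $K$-between $a_n$ and $a_n'$, they have opposite signs, say $t_n\to+\infty$ and $t_n'\to-\infty$.

Translate the lift of $a_n$ so that $x\in[1,\rho]$, or so that $y\in[1,\rho]$. This gives two threads, $T^-$ and $T^+$. The limit of $T^-$ joins a negative number to $\infty$, and the limit of $T^+$ joins $0$ to a positive number. In the same way, $a_n'$ gives a limit line joining a negative number to $0$ and one joining a positive number to $\infty$. All translates of these four lines by powers of $\rho$ are also limit lines. There are two consequences.

(a) \textit{No other line sufficiently close to $\tilde e$ is free.} Let its endpoints be $p$, near $0$, and $q$, near $\infty$. If $q$ is finite, it is crossed by a limit line joining $\infty$ to a point between $p$ and $q$. If $q=\infty$, then $p\neq 0$, and it is crossed by a limit line joining $0$ to a point beyond $p$.

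(b) \textit{All translates of $T^-$ and $T^+$ by powers of $\rho$ are equivalent.} To see this, translate the lift of $a_n'$ so that its endpoints $-x',y'$ satisfy $x'y'\in[1,\rho^2]$. Then $x'\to\infty$ and $y'\to0$. For any fixed translate of $T^-$ or $T^+$, with endpoints $-x,y$, it follows that eventually $-x'<-x<y'<y$. So this one lift of $a_n'$ crosses all of them.\\

\textbf{Step 3: There is only one class.} If there is a free closed geodesic, let $\K$ be the class of one of the threads $T^{\pm}$; by (b), $E(\K)$ then has at least three points. Otherwise let $\K$ be any class.

Suppose $E(\K)\neq\partial\HH$, and let $b$ be the line joining the endpoints of a complementary interval. A line crossing $b$ has an endpoint in this interval. By (\ref{link}), it follows that $b$ is free. It also follows that no translate $\gamma b$ crosses $b$, since otherwise $\gamma\K=\K$ and the endpoints of $\gamma b$ would lie in $E(\K)$.

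The closure of the image of $b$ in $S$ is therefore a free lamination. By step 1 it contains a free closed geodesic $e$, and by (a) the line $b$ is a lift of $e$. Use the coordinates of step 2, with $b=\tilde e$. The set $E(\K)$ contains $0$, $\infty$ and a third point $p$. If $p>0$, the pair $\{p,\infty\}$ links the endpoints of the limit of a translate of $T^+$. If $p<0$, the pair $\{p,0\}$ does the same for $T^-$. By (\ref{link}) and (b), $\K$ contains both $T^-$ and $T^+$. So $E(\K)$ has points on both sides of $b$, contrary to the choice of $b$.

Thus $E(\K)=\partial\HH$, and by (\ref{link}) every class equals $\K$.
\end{proof}

\begin{cor}\label{labels}
Suppose $\A$ $K$-surrounds $f$, and let $\alpha\in H$. Suppose $u$ is a real function on the vertices of $X(\A)$ that satisfies $u(\gamma\ell)=u(\ell)+\alpha(\gamma)$ and changes by at most $L$ along each edge. Then $\|f^{-1}\alpha\|\leq BL$, where $B$ depends only on $K$.
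\end{cor}

\begin{proof}
Applying $f^{-1}$ reduces to the case $f=1$. For the vertex $\ell$ of lemma \ref{key} and $s\in\Sigma$, one has $|\alpha(s)|=|u(s\ell)-u(\ell)|\leq BL$.
\end{proof}

\begin{proof}[Proof of theorem \ref{convex}]
By (H2), the set $\A=\mu\cup\phi\mu$ surrounds every vertex of the path, with a uniform constant. Make all curves geodesic and put $\delta=\delta(c,\phi c)$. By lemma \ref{geodesic}, the height functions can be normalised so that $|h_c-h_{\phi c}|\leq\delta$.

A curve $a\in\mu$ is separating, so $h_c$ is periodic along each line over $a$. It varies there by at most $i(a,c)$. Likewise, $h_{\phi c}$ varies by at most $i(a,c)$ along each line over $\phi a$. Hence $h_c$ varies by at most $2\delta+C$ along each vertex of $X(\A)$.

Let $u(\ell)$ be the least value of $h_c$ on $\ell$. Then $u(\gamma\ell)=u(\ell)+\alpha(\gamma)$, and $u$ differs by at most $4\delta+C$ on crossing lines. Corollary \ref{labels} gives the result.
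\end{proof}

\section{Constructing Paths in the Torelli Group}\label{paths}

A hierarchy path will now be converted into a path in $\I$, one edge at a time. Two known results are needed.

\begin{enumerate}
\item[(A)] For $m\geq2$, a matrix in $\Sp(2m,\Z)$ of norm at most $R$ has word length at most $C\log R+C$. This is the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR}.
\item[(B)] Every $k\in\I$ satisfies $|k|_{\I}\leq e^{C|k|_{\Mod}}$. By \cite[Remark 3.1]{BFP}, which uses a theorem of Papasoglu, this holds provided that $\Sp(2g,\Z)$ has quadratic Dehn function. The latter is proven in \cite{LY} for $g\geq3$; see also \cite{Cohen}.
\end{enumerate}

\begin{lem}\label{rewrite}
Let $1=f_0,\ldots,f_n=\phi$ be a path in the Cayley graph of $\Mod$, with $\phi\in\I$. If $\|f_t\|\leq R$ for all $t$, then $|\phi|_{\I}\leq CnR^C$.
\end{lem}

\begin{proof}
By (A), there are $r_t\in\Mod$ that act on $H$ as $f_t$ does, with $|r_t|_{\Mod}\leq C\log R+C$ and $r_0=r_n=1$. The elements $k_t=f_tr_t^{-1}$ lie in $\I$ and run from $1$ to $\phi$. Each increment
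\[
k_t^{-1}k_{t+1}=r_t\,(f_t^{-1}f_{t+1})\,r_{t+1}^{-1}
\]
has length at most $C\log R+C$ in $\Mod$. By (B), it has length at most $CR^C$ in $\I$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The lower bound was proven in section \ref{heights}. Take a hierarchy path from $1$ to $\phi$, and apply theorem \ref{convex} to each $c_i$. The classes of the $c_i$ form a basis, so every vertex $f$ satisfies $\|f^{-1}\|\leq C(1+D(\phi))$. The same bound then holds for $\|f\|$. The upper bound follows from (H1) and lemma \ref{rewrite}.
\end{proof}

\begin{proof}[Proof of theorem \ref{stab}]
The stabiliser of $\alpha$ in $\Sp(2g,\Z)$ is $U\rtimes\Sp(2g-2,\Z)$, where $U$ is an integral Heisenberg group. So $\Mod(\alpha)$ is generated by generators of $\I$ together with lifts of generators of these two factors.

The first step is to prove the analogue of (B) for $\Mod(\alpha)$. Let $k\in\Mod(\alpha)$, and put $R=e^{|k|_{\Mod}}$. The matrix of $k$ has norm at most $R^C$. By (A), its component in $\Sp(2g-2,\Z)$ is a word of length at most $C\log R$. Its component in $U$ is a product of boundedly many powers of generators, with exponents at most $R^C$. Lifting gives a word $w$ in the generators of $\Mod(\alpha)$ with the same matrix as $k$. The length of $w$ and the norms of all its prefixes are at most $R^C$. Apply lemma \ref{rewrite} to $w$ followed by a shortest word in $\Mod$ for $k^{-1}$. This gives $|wk^{-1}|_{\I}\leq R^C$, and hence
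\begin{equation}\label{expalpha}
|k|_\alpha\leq e^{C|k|_{\Mod}}.
\end{equation}

Now let $f_0,\ldots,f_n$ be a hierarchy path from $1$ to $\phi$, and put $R=2+\delta(c,\phi c)$. By theorem \ref{convex}, the primitive vector $f_t^{-1}\alpha$ has norm at most $CR$. It can be carried to $\alpha$ by a bounded number of applications of the Euclidean algorithm to pairs of coordinates, and so by a symplectic matrix of norm at most $R^C$. By (A), there are $r_t\in\Mod$ with
\[
r_t^{-1}\alpha=f_t^{-1}\alpha,\qquad |r_t|_{\Mod}\leq C\log R,\qquad r_0=r_n=1.
\]
The elements $f_tr_t^{-1}$ lie in $\Mod(\alpha)$ and run from $1$ to $\phi$. By (\ref{expalpha}), consecutive ones are at distance at most $R^C$ in $\Mod(\alpha)$. Together with (H1), this gives the upper bound.
\end{proof}

\section{Minimal Genus Surfaces in Mapping Tori}\label{tori}

In this section $\phi\in\I$ is pseudo-Anosov, and $M$ is its mapping torus. All constants are independent of $\phi$. After conjugating, it may be assumed that $\phi$ has the least length in $\Mod$ among its conjugates. The theorem of Lackenby and Purcell \cite{LP} then states that
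\begin{equation}\label{LP}
\tfrac1C\,\Delta(M)\leq|\phi|_{\Mod}\leq C\,\Delta(M).
\end{equation}
The plan is to find a path from some $f$ to $\phi f$, all of whose vertices are surrounded by level curves of minimal genus surfaces in $M$.

\subsection{The axis}
The stable translation length $\tau$ of $\phi$ on $\mathcal C(S)$ is at least a constant $\tau_0>0$ depending only on $g$ \cite{MM1}. There is a bi-infinite geodesic $A$ in $\mathcal C(S)$ that is uniformly close to each $\phi^jA$ \cite[section 7]{MM2}. Identify $A$ with $\R$, oriented in the direction of translation, and let $p:\mathcal C(S)\to\R$ be a nearest point projection.

By hyperbolicity, the following hold up to uniformly bounded errors. Firstly, $p(\phi^jx)=p(x)+j\tau$. Secondly, a geodesic from $x$ to $y$ projects into the interval between $p(x)$ and $p(y)$. Thirdly, if this interval is long, the geodesic passes through each of its points.

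For a domain $Y\neq S$, put $p(Y)=p(\partial Y)$. The bounded geodesic image theorem \cite[Theorem 3.1]{MM2} gives a constant $C_0$ with this property:
\begin{itemize}
\item[($*$)] If $p(x),p(y)\leq p(Y)-C_0$, or if $p(x),p(y)\geq p(Y)+C_0$, then $x$ and $y$ cut $Y$ and $d_Y(x,y)\leq C$.
\end{itemize}
Here $x$ and $y$ may be curves or translates of $\mu$. Let $Y^-$ and $Y^+$ be the resulting coarsely defined points of $\mathcal C(Y)$. Up to bounded error, $\phi$ carries $Y^\pm$ to $(\phi Y)^\pm$.

Call $f\in\Mod$ \textit{$K$-axial} if $f\mu$ lies within $K$ of $A$, and is $K$-between $Y^-$ and $Y^+$ in every domain $Y\neq S$.

\begin{lem}\label{axial}
There is a constant $K_1$, and a path in the Cayley graph of $\Mod$ from some $f$ to $\phi f$, that has length at most $C|\phi|_{\Mod}$ and consists of $K_1$-axial vertices.
\end{lem}

\begin{proof}
Fix $n$, independent of $\phi$, such that $n\tau_0$ is much larger than $C_0$. Take a hierarchy path from $\phi^{-n}$ to $\phi^n$. By (H2), it has a vertex $f$ with $f\mu$ uniformly close to the point $p(\mu)$ of $A$. By (H1), $|f|_{\Mod}\leq C|\phi|_{\Mod}$.

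Let $Y\neq S$ be a domain. If $|p(Y)-p(f\mu)|\geq C_0$, then by ($*$) the projection of $f\mu$ is close to $Y^-$ or $Y^+$. Otherwise the projections of $\phi^{\pm n}\mu$ are close to $Y^\pm$, and (H2) applies. So $f$ is axial with a uniform constant, and hence so is $\phi f$.

A hierarchy path from $f$ to $\phi f$ has length at most $C|\phi|_{\Mod}$. Its vertices are uniformly axial by (H2), because neighbourhoods of geodesics in hyperbolic spaces are quasi-convex.
\end{proof}

\begin{lem}\label{surround}
There are constants $k$ and $K_2$ with the following property. For every $K_1$-axial $f$ and every curve $a$, there is a $j$ such that $\{\phi^ja,\phi^{j+k}a\}$ $K_2$-surrounds $f$.
\end{lem}

\begin{proof}
Fix $C_1$ much larger than $C_0$ and $K_1$. Let $j$ be the largest integer such that $a^-=\phi^ja$ satisfies $p(a^-)\leq p(f\mu)-C_1$. Since $\tau\geq\tau_0$, there is a uniform $k$ such that $a^+=\phi^{j+k}a$ satisfies $p(a^+)\geq p(f\mu)+C_1$.

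A geodesic from $a^-$ to $a^+$ passes close to $f\mu$, which deals with the domain $S$. Now let $Y\neq S$. If $p(Y)\geq p(f\mu)+C_0$, then $d_Y(a^-,f\mu)\leq C$ by ($*$), and the pair $a^-,a^-$ can be used. If $p(Y)\leq p(f\mu)-C_0$, use $a^+,a^+$. In the remaining case $a^\pm$ projects close to $Y^\pm$, and the pair $a^-,a^+$ can be used because $f$ is axial.
\end{proof}

\subsection{Surfaces and heights}

\begin{lem}\label{surface}
Let $F\subset M$ be a closed, connected, oriented, incompressible surface whose intersection with the fibre has class $\alpha\neq0$. Then every $K_1$-axial $f$ satisfies $\|f^{-1}\alpha\|\leq C(1+|\chi(F)|)$.
\end{lem}

\begin{proof}
Since $\alpha\neq0$, the surface $F$ is not isotopic to a fibre. By the theorem of Roussarie and Thurston (\cite{Thurston}, \cite[section 9.5]{CC}), it can be isotoped so that its only tangencies with the fibres are saddles. There are $|\chi(F)|$ of them, by the Poincar\'e--Hopf theorem.

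Let $\hat F$ be the preimage of $F$ in the cyclic cover $S\times\R$, and let $m_t$ be its level set at height $t$. Choose coordinates so that the integer levels are regular and $m_{t+1}=\phi m_t$. As $\alpha\neq0$, the level $m_0$ has an essential component $a$. Take $j$ and $k$ from lemma \ref{surround}. Then $\phi^ja\subset m_j$ and $\phi^{j+k}a\subset m_{j+k}$.

After a level preserving isotopy of $S\times[j,j+k]$, the surface $\hat F$ is vertical, apart from one nearly horizontal band for each saddle. A generic vertical segment then meets $\hat F$ at most $k|\chi(F)|$ times.

The preimage of $\hat F$ in $\HH\times[j,j+k]$ has a height function $h$, which changes by one across each sheet and satisfies $h(\gamma x,t)=h(x,t)+\alpha(\gamma)$. Each line $\ell$ over $\phi^ja$ or $\phi^{j+k}a$ corresponds to a lift of that curve in level $j$ or $j+k$. Let $u(\ell)$ be the smaller of the two values of $h$ beside this lift.

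If two such lines cross, the corresponding lifts lie in different levels, and their projections to $\HH$ meet. Following $h$ along a generic vertical segment near the meeting point shows that the two values of $u$ differ by at most $k|\chi(F)|+2$. Corollary \ref{labels} now applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{torus}]
Since $\phi\in\I$, intersection with the fibre gives a surjection $H_2(M,\Q)\to H\otimes\Q$, whose kernel is spanned by the fibre.

\textit{The lower bound.} The bound by $\Delta(M)$ follows from (\ref{LP}). For each generator $s$ of $\I$ and each $i$, fix an embedded oriented surface in $S\times I$, without closed components, that runs from $c_i$ to $sc_i$. Suppose a conjugate of $\phi$ is a word of length $n$. Stacking translates of these surfaces along the word gives a closed surface in $M$ that meets a fibre in $c_i$. None of the pieces is a disc, so its class has Thurston norm at most $Cn$. These classes and the fibre span $H_2(M,\Q)$. Hence $N(M)\leq Cn$.

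\textit{The upper bound.} Put $N=N(M)$. Represent a spanning set of classes of norm at most $N$ by norm minimising incompressible surfaces. Among their components, choose $2g$ whose intersections $\alpha_1,\ldots,\alpha_{2g}$ with the fibre form a basis of $H\otimes\Q$.

Let $f=f_0,\ldots,f_n=\phi f$ be the path from lemma \ref{axial}. By lemma \ref{surface}, $\|f_t^{-1}\alpha_i\|\leq CN$ for all $t$ and $i$. The element $f_t^{-1}f$ carries the linearly independent integral vectors $f^{-1}\alpha_i$ to the vectors $f_t^{-1}\alpha_i$. By Cramer's rule, its norm is at most $CN^{2g}$, and so is the norm of its inverse.

The elements $f^{-1}f_t$ form a path from $1$ to $f^{-1}\phi f$. Lemma \ref{rewrite} and (\ref{LP}) give
\[
|f^{-1}\phi f|_{\I}\leq C\,|\phi|_{\Mod}\,N^C\leq C\,\Delta(M)\,N^C.\qedhere
\]
\end{proof}

\section{Examples and Distance Bounds}\label{examples}

Two examples show that the form of the upper bound in theorem \ref{main} is forced. The first refines the construction used in \cite{BFP}.

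\begin{ex}[The exponent is at least three]
Take the $c_i$ to be a standard basis, lying in $g$ disjoint one-holed tori. Let $f$ be supported on three of these tori, and let it act on the homology of each by the same matrix, with an eigenvalue $\rho>1$. Then $\rho^3$ is an eigenvalue of $f$ on $\wedge^3H/H$.

The Johnson homomorphism $J:\I\to\wedge^3H/H$ is surjective and equivariant \cite{Johnson80}. Choose $\psi\in\I$ such that $J(\psi)$ has a nonzero component in this eigenspace, and put $\phi_n=f^n\psi f^{-n}$. Then
\[
|\phi_n|_{\Mod}\leq Cn\qquad\text{and}\qquad|\phi_n|_{\I}\geq\tfrac1C\|J(\phi_n)\|\geq\tfrac1C\rho^{3n}.
\]

It remains to bound $\delta(c_i,\phi_nc_i)=\delta(e,\psi e)$, where $e=f^{-n}c_i$. Collapse the complement of the one-holed torus containing $c_i$ to a point, and lift the resulting map to $q:\HH\to\R^2$. Represent $e$ by a straight line on the torus. Then $h_e$ is within one of $\beta\circ q$, where $\beta$ is a linear function of norm at most $C\rho^n$. Since $\psi$ acts trivially on $H$, a lift of $\psi$ changes $q$ by a bounded amount. Hence $D(\phi_n)\leq C\rho^n$.

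Comparing the three estimates shows that the exponent in theorem \ref{main} cannot be less than three.
\end{ex}

\begin{ex}[The product cannot be replaced by a sum]\label{twist}
Let $e$ be a separating curve, with annular neighbourhood $Y$ and Dehn twist $T$. Let $P_e$ be the projection of $H$ onto the homology of one side of $e$, along that of the other. Its norm can be arbitrarily large.

Suppose $k\in\I$ and $d_Y(\mu,k\mu)>K$. By (H3), a hierarchy path from $1$ to $k$ has a vertex $f$ such that $f^{-1}e$ lies in a fixed finite set of curves. By theorem \ref{convex},
\[
\|P_e\|\leq C\|f\|^2\leq C(1+D(k))^2\leq C|k|_{\I}^2.
\]
The projection $P_e$ is unchanged when $e$ is moved by an element of $\I$. So along any path in $\I$ of length less than $\frac1C\|P_e\|^{1/2}$, the projection to $\mathcal C(Y)$ moves by at most $K$. Cut a shortest word for $T^n$ into pieces of this length. Since $d_Y(\mu,T^n\mu)\geq n-C$, it follows that
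\[
\lim_{n\to\infty}\frac{|T^n|_{\I}}{n}\geq\frac1C\|P_e\|^{1/2}
\]
whenever $\|P_e\|$ is large. The corresponding limit in $\Mod$ is at most $C$, because there are only finitely many conjugacy classes of Dehn twists.

Finally, $D(T^n)$ is bounded independently of $n$. To see this, represent the cohomology class dual to $c_i$ by a map $S\to\R/\Z$ that is constant on $Y$. This map is invariant under $T$, and its lift to $\HH$ is a bounded distance from $h_{c_i}$.

Consequently there are no constant $C$ and nondecreasing function $\Phi$ such that $|\phi|_{\I}\leq C|\phi|_{\Mod}+\Phi(D(\phi))$ for all $\phi\in\I$.
\end{ex}

\end{document}
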